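# The Riemannium at finite energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** The total energy of the Fermi gas built on the Riemann zeros has a non-Gaussian limit law. We prove, with no hypothesis, that its probability density for Fermi energies in $[T,2T]$ converges in $L^1$ to the limit density, and we give a rate. The distribution functions converge in $L^1$ with error at most $(\log T)^{-3/4+o(1)}$. Assuming the Riemann hypothesis and GUE statistics for up to four zeros, we also obtain the leading finite-energy correction to the whole distribution and to every moment.

---

The ordinates $\gamma$ of the nontrivial zeros of $\zeta(s)$ behave in many respects like the levels of a chaotic quantum system. On the scale of their mean spacing they appear to follow the Gaussian unitary ensemble (GUE). On larger scales their density is modulated by the primes, which act as periodic orbits [1,2]. A quantity that sums over many levels feels both scales, and it is natural to ask how the two combine.

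Leboeuf, Monastra and Bohigas [3] studied such a quantity. Their Riemannium is a Fermi gas that occupies every level $\gamma$ below a Fermi energy $t$. If $S(t)=\pi^{-1}\arg\zeta(\frac12+it)$ is the fluctuating part of the counting function, the fluctuating part of the grand potential is

$$\Omega(t)=-\frac1\pi\int_{1/2}^\infty\log|\zeta(\sigma+it)|\,d\sigma,\qquad \Omega'(t)=-S(t).\tag{1}$$

In number theory this is $-S_1(t)$. Both $\Omega$ and $S$ are $O(\log(2+|t|))$ [4].

Let $\xi$ be completely multiplicative, with the $\xi(p)$ independent and uniform on the unit circle. The limit law of $\Omega$ is that of the random variable $X$ in

$$X=\sum_{n\ge2}a_n\,\mathrm{Re}\,\xi(n),\qquad \Omega_x=\sum_{2\le n\le x}a_n\,\mathrm{Re}\,\xi(n),\qquad a_n=-\frac{\Lambda(n)}{\pi\sqrt n\,\log^2n}.\tag{2}$$

A finite sum such as $\Omega_x$ is also read as a function of $t$, by putting $\xi(n)=n^{it}$. We write $\mathbb E$ for the expectation over $\xi$ and $\langle\cdot\rangle$ for the average over $t\in[T,2T]$. Throughout, $T$ is large, $L=\log T$ and $\ell=\log L$.

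Let $P_T,F_T$ be the density and distribution function of $\Omega$ on $[T,2T]$, and let $P,F$ be those of $X$. Since $\Omega$ is strictly convex between consecutive ordinates, $P_T$ exists and equals $T^{-1}\sum_{\Omega(t)=y}|S(t)|^{-1}$. Each local minimum of $\Omega$ gives it an inverse square-root singularity, so it cannot converge uniformly or in $L^2$.

We establish the following four statements.

i) Unconditionally, the densities converge:

$$\int_{\mathbb R}|P_T(y)-P(y)|\,dy\ll\frac{(\log\log\log T)^2}{\sqrt{\log\log T}}.\tag{3}$$

ii) Unconditionally, the distribution functions satisfy

$$\int_{\mathbb R}|F_T-F|\,dy\ll\frac{\ell^4}{L^{3/4}},\qquad \sup_y|F_T(y)-F(y)|\ll\frac1{\sqrt{L\ell}}.\tag{4}$$

iii) Under the Riemann hypothesis (RH), every polynomial or Schwartz function $f$ satisfies

$$\langle f(\Omega)\rangle=\mathbb Ef(X)+O_f(L^{-2}).\tag{5}$$

iv) Under RH and the four-point GUE hypothesis, the same $f$ satisfy

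$$\langle f(\Omega)\rangle=\mathbb Ef(X)-\frac{\mathbb Ef''(X)}{24\pi^2L^2}+o(L^{-2}).\tag{6}$$

The hypothesis in iv) is that, for $n\le4$ and continuous compactly supported $\Psi$,

$$\Big\langle\sum\Psi\big(L(\gamma_1-t),\dots,L(\gamma_n-t)\big)\Big\rangle\to\int_{\mathbb R^n}\Psi(z)\det\Big[\frac{\sin\frac12(z_j-z_k)}{\pi(z_j-z_k)}\Big]dz .\tag{7}$$

Here the zeros are listed with multiplicity and the sum runs over distinct indices.

Earlier results on $\Omega$ concern moments and weak convergence. Selberg [5] found the even moments, with error $O(1/L)$ for the second. The asymmetry was explained in [3], Inoue [6] bounded the tails, and Fan [7] recently proved convergence of $S(t+\cdot)$ as a random generalized function. None of this controls the density.

Rates are known off the critical line. Lamzouri, Lester and Radziwiłł [8] obtained the discrepancy $O(L^{-\sigma})$ for $\log\zeta(\sigma+it)$. Endo, Inoue and Mine [9] obtained $O(L^{-\sigma}\ell^{-m})$ for its $m$-fold integral when $\frac12<\sigma<1$, and left the critical line open. A logarithmic gain for quadratic $L$-functions appears in [10]. The second bound in (4) is a critical-line counterpart of these results. The first bound goes beyond the exponent $1/2$ that they suggest.

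The correction (6) was derived semiclassically for $f(y)=y^2$ in [3]. Chirre and Quesada-Herrera [11], following Goldston [12], proved (5) for that $f$ under RH, and (6) under RH and the strong pair correlation conjecture. Higher moments involve correlations between primes and pairs of zeros. For the third moment of $\log\zeta$, Fazzari and Gerspach [13] supply these through a separate conjecture. No such conjecture is needed in iv). To our knowledge i) and ii) are new, as are iii) and iv) beyond the second moment. Proofs of RH have recently been announced (see the opening note of [7]); we do not rely on them and keep RH as an explicit assumption.

We use three known unconditional estimates. Put $\|Z\|_q=\langle|Z|^q\rangle^{1/q}$. The first is Inoue's form [6, Sec. 2.4] of a theorem of Selberg: for each fixed integer $k\ge1$,

$$\|\Omega-\Omega_x\|_{2k}\ll_k\frac1{\log x}\qquad(3\le x\le T^{1/(135k)}).\tag{8}$$

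The second comes from Tsang's moment formula [14]: uniformly in integers $k\ge1$ and $0<h<1$,

$$\|S(t+h)-S(t)\|_{2k}\ll k+\sqrt{k\log(2+hL)}.\tag{9}$$

The third comes from Selberg's central limit theorem with Tsang's error term [15, Theorem 1]: for $s\ge0$,

$$\langle\mathbf 1_{|S|\le s}\rangle\ll(s+\log\ell)/\sqrt\ell.\tag{10}$$

We start by comparing the two averages. Call $D=\sum c_{m,n}\xi(m)\overline{\xi(n)}$, summed over coprime $m,n\le N$, a polynomial of length $N$. Lengths multiply under products. Orthogonality gives $|c_{m,n}|\le\mathbb E|D|$, and $|\langle(m/n)^{it}\rangle|\le2N/T$ for $m\ne n$. Hence

$$|\langle D\rangle-\mathbb ED|\le2T^{-1/4}\,\mathbb E|D|\qquad(N\le T^{1/4}).\tag{11}$$

Put $\|Z\|_q^*=(\mathbb E|Z|^q)^{1/q}$. For $Z=\mathrm{Re}\sum b_{p^r}\xi(p)^r$ and $q\ge2$, Hoeffding's inequality gives

$$\|Z\|_q^*\ll\sqrt q\,\Big(\sum_p\Big(\sum_r|b_{p^r}|\Big)^2\Big)^{1/2}.\tag{12}$$

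We apply it with $\sum_r|a_{p^r}|\ll1/(\sqrt p\log p)$ and $\sum_{\log p>v}1/(p\log^2p)\asymp v^{-2}$.

A centred variable with $|Y|\le1$ satisfies $|\mathbb Ee^{iY}|\le\exp(-\mathbb EY^2/3)$. This follows by symmetrization from $\cos z\le1-z^2/3$ for $|z|\le2$. Using it for the primes $p>u^2$, in the manner of Jessen and Wintner [16], we get for large $|u|$

$$|\mathbb Ee^{iuX}|\le\exp(-cu^2/\log^2|u|).\tag{13}$$

In particular $P$ is smooth and bounded.

Exponentials are compared by truncating them separately on blocks of primes, a device taken from [17]. Let $Z=\sum_jZ_j$ be a sum of $O(\ell)$ real polynomials that depend on disjoint sets of primes, where $Z_j$ has length $e^{\lambda_j}$. Suppose that there are even integers $K_j\ge2\ell^3$ with

$$\|Z_j\|^*_{K_j}\le e^{-2}K_j,\qquad\sum_j\lambda_jK_j\le L/4.\tag{14}$$

Then

$$\langle e^{iZ}\rangle=\mathbb Ee^{iZ}+O(e^{-\ell^3}).\tag{15}$$

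To see this, set

$$D=\prod_j\sum_{n<K_j}\frac{(iZ_j)^n}{n!},\qquad \Delta=\prod_j\Big(1+\frac{Z_j^{K_j}}{K_j!}\Big)-1 .$$

Taylor's theorem gives $|e^{iZ}-D|\le\Delta$ pointwise. By independence and (14), $\mathbb E\Delta\le\prod_j(1+e^{-K_j})-1\ll e^{-\ell^3}$, and so $\mathbb E|D|\ll1$. Both $D$ and $\Delta$ have length at most $T^{1/4}$. Applying (11) to each proves (15).

We now fix the blocks. Let $\lambda_j=2^{j+3}\ell$ for $0\le j\le J$, where $J$ is maximal subject to $\lambda_J\le L/\ell^4$. Define

$$A_0=\Omega_{L^8},\qquad A_j=\sum_{\lambda_{j-1}<\log p\le\lambda_j}a_p\,\mathrm{Re}\,\xi(p)\quad(j\ge1),\qquad A=\sum_{j=0}^JA_j .$$

The terms with $n=p^r>L^8$ and $r\ge2$, which $A$ omits, have mean square $O(L^{-4})$ in the random model. Therefore (8), (11) and (12) give

$$\|\Omega-A\|_2+\|X-A\|_2^*\ll\ell^4/L.\tag{16}$$

By (12), $\|A_j\|_q^*\ll\sqrt q/\lambda_j$ for $j\ge1$. Bounding the primes $p\le q$ trivially and the others by (12) gives $\|A_0\|_q^*\ll\sqrt q/\log q$.

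Put $U_0=c\sqrt{L\ell}$, and let $K_j$ be the least even integer above $CU_0^2/\lambda_j^2+2\ell^3$. Then $\log K_0\ge\lambda_0/16$. For a large absolute $C$, the first condition in (14) thus holds for $Z_j=uA_j$ whenever $|u|\le U_0$. Moreover $\sum\lambda_jK_j\le Cc^2L/4+O(L/\ell)$, so the second condition holds if $c$ is small. It follows that

$$\langle e^{iuA}\rangle=\mathbb Ee^{iuA}+O(e^{-\ell^3})\qquad(|u|\le U_0).\tag{17}$$

This already yields the second bound in (4). The primes omitted from $A$ contribute a centred variable independent of $A$, so

$$\mathbb Ee^{iuA}-\mathbb Ee^{iuX}\ll|u|L^{-2}+u^2\ell^8L^{-2}.$$

Apply Esseen's inequality with cutoff $U_0$, using the trivial bound $O(|u|)$ for the difference of characteristic functions when $|u|\le1/L$. The distribution function of $A(t)$ is then within $O(1/U_0+\ell^9/L)$ of $F$. By (16), $|\Omega-A|>1/U_0$ only on a proportion $O(\ell^9/L)$ of $[T,2T]$. Since $P$ is bounded, the claim follows.

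The other unconditional results require frequencies between $\sqrt L$ and almost $L$, most of which lie outside the range of (17). The following estimate is the main step. Let $\sqrt L\le U\le L/\ell^{10}$, and let $f(y)=\int\mu(u)e^{iuy}du$ be real with $|f|\le1$. Suppose that $\mu$ is supported in $U\le|u|\le4U$ and that $\int|\mu|\le L^5$. Then

$$\langle f(\Omega)\rangle\ll\varepsilon,\qquad\varepsilon=\ell^4\sqrt{U/L}.\tag{18}$$

The idea is that the increments of $A$ over a short window barely feel the small primes. Their law can therefore be computed at much higher frequencies than that of $A$. We show that the increments alone average $f$ out, whatever the value of $A$ at the start of the window.

Set $k=\lceil\ell\rceil$, $H=L/(U^2\ell^3)\le\ell^{-3}$ and $\delta=\ell^4/U$, and define

$$G_t(y)=\frac1H\int_0^Hf\big(y+A(t+h)-A(t)\big)\,dh .$$

Bernstein's inequality gives $|f'|\le4U$. By (16) and a shift of $t$,

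$$\langle f(\Omega)\rangle=\langle G_t(A(t))\rangle+O(\varepsilon).\tag{19}$$

For fixed $y$, the moment $\langle G_t(y)^{2k}\rangle$ is the mean over $h_1,\dots,h_{2k}\in[0,H]$ of

$$\Pi=\Big\langle\prod_{r=1}^{2k}f\big(y+A(t+h_r)-A(t)\big)\Big\rangle .$$

Expanding each $f$ shows that $|\Pi|\le L^{10k}\sup|\langle e^{iZ}\rangle|$. The supremum is over $U\le|u_r|\le4U$, and

$$Z=\mathrm{Re}\sum_na_nb(\log n)\xi(n),\qquad b(v)=\sum_{r=1}^{2k}u_r(e^{ih_rv}-1),\tag{20}$$

with $n$ running over the terms of $A$.

We check (14) for this $Z$, with the same blocks. Since $|b(v)|\le16kU\min(1,Hv)$, inequality (12) gives $\|Z_j\|_q^*\ll\sqrt q\,s_j$, where

$$s_0=kUH\lambda_0,\qquad s_j=kU\min(H,1/\lambda_j)\quad(j\ge1).$$

Take for $K_j$ the least even integer above $Cs_j^2+2\ell^3$, with $C$ large. Because $H\lambda_0^3\ll1$ and the $\lambda_j$ grow geometrically,

$$\sum_j\lambda_jK_j\ll k^2U^2H+\lambda_J\ell^3\ll L/\ell .$$

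Thus (15) applies to $Z$.

Call $h_r$ isolated if it lies at distance at least $\delta$ from $0$ and from all the other shifts. We claim that a single isolated shift, say $h_1$, makes $\mathbb Ee^{iZ}$ negligible. This is an arithmetic form of Berman's local nondeterminism [18].

Let $V=U/\ell^2$, and let $\sum'$ run over the primes with $V<\log p\le2V$. All of them occur in $A$, to the first power only. For $|h|\le1$, the prime number theorem and partial summation give

$${\sum}'\,\frac{\log p}p\,p^{ih}=\int_V^{2V}e^{ihv}dv+O(1).$$

The integral is $O(1/\delta)$ when $|h|\ge\delta$, so

$${\sum}'\,\frac{\log p}p\,b(\log p)\,p^{-ih_1}=u_1V+O(kU/\delta)=u_1V\big(1+O(1/\ell)\big).$$

Since $\sum'(\log p)^4/p\ll V^4$, the Cauchy–Schwarz inequality yields

$${\sum}'a_p^2\,|b(\log p)|^2\gg U^2/V^2=\ell^4 .$$

Each of these primes has $|a_pb(\log p)|\le1$. The inequality stated before (13) therefore gives $|\mathbb Ee^{iZ}|\le e^{-c\ell^4}$. With (15), we conclude that $|\Pi|\ll L^{10k}e^{-\ell^3}\le\varepsilon^{2k}$ whenever some shift is isolated.

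For the remaining configurations we use $|\Pi|\le1$ and bound their volume. Join two of the points $0,h_1,\dots,h_{2k}$ when their distance is less than $\delta$. Every component not containing $0$ has at least two points, so there are at most $k+1$ components. The graph thus contains a forest with $k$ edges.

There are at most $\binom{3k^2}{k}\le(3ek)^k$ such forests. Integrating successively over leaves other than $0$ shows that each occurs on a proportion at most $(2\delta/H)^k$ of $[0,H]^{2k}$. As $k\delta/H\le2\varepsilon^2$, we obtain, uniformly in $y$,

$$\langle G_t(y)^{2k}\rangle\le(C\varepsilon)^{2k}.\tag{21}$$

To put $y=A(t)$, let $\mathcal Y=L^{-2}\mathbb Z\cap[-L,L]$. Then

$$|G_t(A(t))|\le\max_{y\in\mathcal Y}|G_t(y)|+4UL^{-2}+\mathbf 1_{|A(t)|>L}.$$

By (21), the maximum has mean at most $(3L^3)^{1/2k}C\varepsilon\ll\varepsilon$. The indicator has mean $O(L^{-2})$. Together with (19), this proves (18).

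We next add up the frequency ranges. Fix a smooth even $\chi$ with $0\le\chi\le1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. With the convention $\hat g(u)=\int g(y)e^{-iuy}dy$, define $\Phi_U$ by $\hat\Phi_U(u)=\chi(u/U)$, and put $g_U=g*\Phi_U$.

Let $g$ be real, continuous and supported in $[-L,L]$, with $|g|\le L$. Let $U$ run over the numbers $2^j\sqrt L$, $j\ge0$, and let $U_1$ be the largest of them not exceeding $L/\ell^{10}$. Then

$$g=g_{\sqrt L}+\sum_{U<U_1}(g_{2U}-g_U)+(g-g_{U_1}).\tag{22}$$

Since $|\hat g|\le2L^2$, estimates (13), (16) and (17) give

$$\langle g_{\sqrt L}(\Omega)\rangle-\mathbb Eg(X)\ll\frac{\ell^4}L\Big(1+\sup|g'_{\sqrt L}|\Big).\tag{23}$$

The integral in (4) is the supremum of $\langle g(\Omega)\rangle-\mathbb Eg(X)$ over $1$-Lipschitz $g$ with $g(0)=0$. Multiplying $g$ by $\chi(2y/L)$ keeps its Lipschitz constant bounded. It changes both means by $O(1/L)$, because the second moments are bounded.

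For such $g$ we have $g-g_U\ll1/U$, so (18) applies to a constant multiple of $U(g_{2U}-g_U)$. The three parts of (22) therefore contribute

$$\ll\frac{\ell^4}L+\sum_{U\ge\sqrt L}\frac{\ell^4}{\sqrt{UL}}+\frac{\ell^{10}}L\ll\frac{\ell^4}{L^{3/4}} .$$

This completes the proof of ii).

The integral in (3) is the same supremum, taken over continuous $g$ with $|g|\le1$. Cutting $g$ off now costs $O(L^{-2})$. The right side of (23) is $O(\ell^4/\sqrt L)$. By (18), the middle sum in (22) contributes $O(\ell^4\sqrt{U_1/L})=O(1/\ell)$.

There remains $f=g-g_{U_1}$. Here we integrate by parts in $t$, much as one does in proofs of total variation convergence on Wiener space [19]. The function $f$ is bounded. It has a primitive $I\ll1/U_1$, namely the convolution of $g$ with $\mathbf 1_{y>0}-\int_{-\infty}^y\Phi_{U_1}$. Take $h=1/U_1$. By (1),

$$\frac1h\int_0^hf(\Omega(t+v))\,S(t+v)\,dv=\frac{I(\Omega(t))-I(\Omega(t+h))}h\ll1 .$$

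Replacing $S(t+v)$ by $S(t)$ gives

$$\frac1h\int_0^hf(\Omega(t+v))\,dv\ll\min\Big(1,\frac{1+Y(t)}{|S(t)|}\Big),\qquad Y(t)=\frac1h\int_0^h|S(t+v)-S(t)|\,dv.\tag{24}$$

Since $hL\le2\ell^{10}$, estimate (9) with $k=\lceil\log\ell\rceil$ gives $\|Y\|_{2k}\ll\log\ell$. Hence $1+Y\le C\log\ell$ outside a proportion $\ell^{-2}$ of $[T,2T]$. Averaging (24) and using (10),

$$\langle f(\Omega)\rangle\ll\ell^{-2}+\int_0^1\big\langle\mathbf 1_{|S|\le C(\log\ell)/s}\big\rangle\,ds\ll\ell^{-2}+\int_0^1\min\Big(1,\frac{\log\ell}{s\sqrt\ell}\Big)ds\ll\frac{(\log\ell)^2}{\sqrt\ell}.$$

This proves i).

We turn to the finite-energy correction, and assume RH from here on. The first task is to split $\Omega$ into a sum over primes and a sum over nearby zeros. For fixed $0<\theta<1$ let

$$\Omega^\theta=\sum_na_n\,\chi\Big(\frac{\log n}{\theta L}\Big)\mathrm{Re}\,\xi(n),$$

a polynomial of length $T^{2\theta}$. Selberg's convolution argument gives

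$$(\Omega*\Phi_{\theta L})(t)=\Omega^\theta(t)+O(1/T)\qquad(T/2\le t\le3T).\tag{25}$$

Indeed, under RH the function $\eta(s)=-\pi^{-1}\int_0^\infty\log\zeta(s+\alpha)\,d\alpha$ is analytic for $\mathrm{Re}\,s>\frac12$, $\mathrm{Im}\,s>2$. It is $O(\log\mathrm{Im}\,s)$ there and continuous up to the critical line, where its real part is $\Omega$. For $\mathrm{Re}\,s>1$ it equals $\sum a_nn^{1/2-s}$.

The kernel is entire, with $\Phi_{\theta L}(z)\ll_NL\,T^{2\theta|\mathrm{Im}\,z|}(1+|z|)^{-N}$ for every $N$. We may therefore truncate the convolution at distance $T/4$, move it to $\mathrm{Re}\,s=2$ and complete the integral, each with negligible error. Termwise integration then gives (25).

Fix $\theta=1/40$, and put $R=\Omega-\Omega^\theta$ and $R_*=X-\Omega^\theta$. Define $\kappa$ by

$$\hat\kappa(\alpha)=\frac{1-\chi(\alpha/\theta)}{\alpha^2}.$$

This function is even, continuous and rapidly decreasing. It satisfies $\int\kappa=0$ and $-\kappa''=\delta_0-\Phi_\theta$.

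For $t>0$ we have $\Omega''=\bar\rho-\sum_\gamma\delta_\gamma$, where the smooth density of zeros obeys $\bar\rho'(t)\ll1/t$. Integrate $\Omega-\Omega*\Phi_{\theta L}$ by parts twice. The term containing $\bar\rho$ is negligible because $\int\kappa=0$, and (25) gives

$$LR(t)=W(t)+O(L/T),\qquad W(t)=\sum_\gamma\kappa\big(L(\gamma-t)\big).\tag{26}$$

By (9), the number of ordinates in an interval of length $1/L$ has bounded moments of every order. Summing over such intervals gives $\|W\|_q\ll_q1$, and so $\|R\|_q\ll_q1/L$. By (12), also $\|R_*\|_q^*\ll_q1/L$.

Now let $f$ satisfy $|f^{(n)}(y)|\le B^n(1+|y|)^m$ for all $n\ge0$, with $m$ fixed and $1\le B\le L^{1/100}$. This covers $y^m$, and $e^{iuy}$ with $B=1+|u|$. Put $\log x=L^{9/10}$ and $M=\Omega^\theta-\Omega_x$, so that

$$\Omega=\Omega_x+M+R,\qquad X=\Omega_x+M+R_* .$$

By (8) and (12), every fixed norm of $M+R$, $M+R_*$ and $M$ is $O(L^{-9/10})$.

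Let $Q$ be the Taylor polynomial of $f$ at $0$ of degree $K-1$, where $K=\lceil L^{1/20}\rceil$. For $j\le2$,

$$|f^{(j)}(y)-Q^{(j)}(y)|\le B^K(1+|y|)^{K+m}/(K-2)! .$$

The powers of $\Omega_x$ of order $O(K)$ have length $T^{o(1)}$. By (11) and (12), this error at $y=\Omega_x$ has fourth-moment norm at most $(CB/\sqrt K)^KK^{O(1)}\ll e^{-K}$ in both averages.

Expanding $f$ to second order about $\Omega_x$ and using Hölder's inequality, we obtain

$$\langle f(\Omega)\rangle=\langle D_0\rangle+\langle D_1R\rangle+\tfrac12\langle f''(\Omega_x)R^2\rangle+O(B^3L^{-27/10}),\tag{27}$$

where

$$D_0=Q(\Omega_x)+Q'(\Omega_x)M+\tfrac12Q''(\Omega_x)M^2,\qquad D_1=Q'(\Omega_x)+Q''(\Omega_x)M .$$

The same formula holds for $\mathbb Ef(X)$, with $\mathbb E$ and $R_*$ in place of $\langle\cdot\rangle$ and $R$.

We claim that the first two terms of (27) agree in the two averages up to $O(T^{-c})$. The polynomials $D_0$ and $D_1$ have lengths at most $T^{5\theta}$ and $T^{3\theta}$, and $\|D_j\|_2^*\ll B^2$. Thus (11) deals with $D_0$, and also with $D_1(\Omega^{3\theta}-\Omega^\theta)$, whose length is at most $T^{9\theta}$.

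For what is left, orthogonality gives $\mathbb E[D_1(X-\Omega^{3\theta})]=0$. On the other side, (25) and a shift of $t$ give

$$\langle\Omega^{3\theta}e^{i\alpha t}\rangle=\chi\Big(\frac{\alpha}{3\theta L}\Big)\langle\Omega\,e^{i\alpha t}\rangle+O(1/T).$$

The factor $\chi$ equals $1$ at every frequency of $D_1$. Hence $\langle D_1(\Omega-\Omega^{3\theta})\rangle\ll B^2T^{6\theta-1}$, which proves the claim. Consequently

$$\langle f(\Omega)\rangle-\mathbb Ef(X)=\tfrac12\langle f''(\Omega_x)R^2\rangle-\tfrac12\mathbb E[f''(\Omega_x)R_*^2]+O(B^3L^{-27/10}).\tag{28}$$

The right side is $O(B^3L^{-2})$, which gives iii) for polynomials. It also gives

$$|\langle e^{iu\Omega}\rangle-\mathbb Ee^{iuX}|\ll(1+|u|)^{200}L^{-2}$$

for all real $u$, since this bound is trivial when $1+|u|>L^{1/100}$. Fourier inversion then gives iii) for Schwartz functions. By dominated convergence, it suffices to prove iv) for a fixed monomial or a fixed exponential.

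The random term in (28) is easy to evaluate. The primes in $R_*$ exceed $T^\theta$, so their contribution is independent of $\Omega_x$. The higher prime powers contribute $O(T^{-c})$ in every fixed norm. The prime number theorem then gives

$$L^2\,\mathbb E[f''(\Omega_x)R_*^2]\to\frac{\mathbb Ef''(X)}{2\pi^2}\int_0^\infty\alpha\,\hat\kappa(\alpha)^2d\alpha.\tag{29}$$

For the other term we must show that the nearby zeros decouple from the small primes. Independence of this kind is postulated in the hybrid model of Gonek, Hughes and Keating [20]. In the form needed here, it follows from (7) by ergodicity.

Let $w(v)=\sum_z\kappa(z-v)$, summed over the sine process whose kernel appears in (7). This variable has mean zero, and the GUE form factor gives its variance:

$$w_2=\frac1{2\pi^2}\int_0^\infty\min(\alpha,1)\,\hat\kappa(\alpha)^2d\alpha.\tag{30}$$

By (7), the joint moments of order at most four of the variables $W(t+v/L)$ tend to those of the $w(v)$. The moment bounds stated after (26) justify truncating $\kappa$ to compact support in this step. For fixed $\tau>0$, therefore,

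$$\Big\langle\Big(\frac1\tau\int_0^\tau W(t+v/L)^2dv-w_2\Big)^2\Big\rangle\to d(\tau):=\mathrm{Var}\Big(\frac1\tau\int_0^\tau w(v)^2dv\Big).$$

The sine process is ergodic under translations [21]. By the mean ergodic theorem, $d(\tau)\to0$ as $\tau\to\infty$.

The function $g(t)=f''(\Omega_x(t))$ is almost constant on this scale. Indeed, (11) and (12) give $\|\Omega_x(t+v/L)-\Omega_x(t)\|_4\ll\tau L^{-1/10}$ for $0\le v\le\tau$, and hence $\|g(t+v/L)-g(t)\|_2\to0$ uniformly in $v$. Shifting $t$ and averaging over $v$, we find

$$\langle gW^2\rangle=\Big\langle g(t)\,\frac1\tau\int_0^\tau W(t+v/L)^2dv\Big\rangle+o(1)=w_2\langle g\rangle+O\big(\sqrt{d(\tau)}\big)+o(1).$$

Approximating $f''$ by $Q''$ and using (11) shows that $\langle g\rangle\to\mathbb Ef''(X)$. Letting $T\to\infty$ and then $\tau\to\infty$ gives

$$L^2\langle f''(\Omega_x)R^2\rangle\to w_2\,\mathbb Ef''(X).\tag{31}$$

The integrands in (29) and (30) differ only for $\alpha>1$, where $\hat\kappa(\alpha)=\alpha^{-2}$. So $L^2$ times the left side of (28) tends to

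$$\frac{\mathbb Ef''(X)}{4\pi^2}\int_1^\infty\frac{1-\alpha}{\alpha^4}\,d\alpha=-\frac{\mathbb Ef''(X)}{24\pi^2},$$

and iv) is proved.

We can now say precisely in what sense the finite-energy corrections are those of random matrix theory. Equation (6) states that $L^2(P_T-P)\to-P''/(24\pi^2)$ as tempered distributions. For the moments of order $k\ge2$ it reads

$$\langle\Omega^k\rangle=\mathbb EX^k-\frac{k(k-1)}{24\pi^2L^2}\,\mathbb EX^{k-2}+o(L^{-2}).\tag{32}$$

For $k=2$ this is the term $-1/(12\pi^2L^2)$ found in [3], both for the zeros and for the circular unitary ensemble of dimension $N\sim L$. Since $\mathbb EX=0$, the third moment has no correction of this order. From the fourth moment on, the corrections depend on the primes through $\mathbb EX^{k-2}$. The universal statement concerns the cumulants: at order $L^{-2}$ the second is lowered by $1/(12\pi^2L^2)$ and all the others are unchanged.

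To summarize, the energy distribution of the Riemannium converges unconditionally in total variation, that is, uniformly over all Borel sets of values. The proof uses the motion in $t$ to reach scales that the direct comparison with independent primes does not resolve. We do not claim that the rates in (3) and (4) are optimal. For smooth observables, RH bounds the error by $O(L^{-2})$, and four-point GUE statistics determine its coefficient.

---

[1] H. L. Montgomery, *Proc. Symp. Pure Math.* **24**, 181 (1973).

[2] M. V. Berry and J. P. Keating, *SIAM Review* **41**, 236 (1999).

[3] P. Leboeuf, A. G. Monastra and O. Bohigas, "The Riemannium", arXiv:nlin/0101014.

[4] E. C. Titchmarsh, *The Theory of the Riemann Zeta-Function*, 2nd ed. (Clarendon Press, Oxford, 1986), Chap. IX.

[5] A. Selberg, *Arch. Math. Naturvid.* **48**, 89 (1946).

[6] S. Inoue, "On the logarithm of the Riemann zeta-function and its iterated integrals", arXiv:1909.03643.

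[7] Y. Fan, "Field convergence and multilinear statistics of the zeros of the Riemann zeta-function", arXiv:2612.25550.

[8] Y. Lamzouri, S. Lester and M. Radziwiłł, *J. Anal. Math.* **139**, 453 (2019).

[9] K. Endo, S. Inoue and M. Mine, "On the value-distribution of iterated integrals of the logarithm of the Riemann zeta-function II", arXiv:2105.04781.

[10] "On the distribution of $L(\sigma,\chi_d)$ and $L(\sigma,\chi_p)$", arXiv:2612.34299.

[11] A. Chirre and E. Quesada-Herrera, "The second moment of $S_n(t)$ on the Riemann hypothesis", arXiv:2006.08503.

[12] D. A. Goldston, *J. Number Theory* **27**, 149 (1987).

[13] A. Fazzari and M. Gerspach, "The third moment of the logarithm of zeta and a twisted pair correlation conjecture", arXiv:2412.20099.

[14] K.-M. Tsang, *Acta Arith.* **46**, 369 (1986).

[15] A. Ivić and M. A. Korolev, *J. Number Theory* **200**, 96 (2019).

[16] B. Jessen and A. Wintner, *Trans. Amer. Math. Soc.* **38**, 48 (1935).

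[17] A. J. Harper, arXiv:1305.4618; M. Radziwiłł and K. Soundararajan, *Invent. Math.* **202**, 1029 (2015).

[18] S. M. Berman, *Indiana Univ. Math. J.* **23**, 69 (1973).

[19] I. Nourdin and G. Poly, *Stochastic Process. Appl.* **123**, 651 (2013).

[20] S. M. Gonek, C. P. Hughes and J. P. Keating, *Duke Math. J.* **136**, 507 (2007).

[21] A. Soshnikov, *Russian Math. Surveys* **55**, 923 (2000).
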